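\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[]{Simple eigenvalues and the matrix size in the quantum Kippenhahn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no fixed matrix size repairs Kippenhahn's conjecture on
pairs of Hermitian matrices, and that for irreducible tuples of
$n\times n$ Hermitian matrices a size of order $n^{2/3}$ always produces
a simple eigenvalue.
\end{abstract}
\maketitle

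\section{Introduction}
Multiple eigenvalues of a Hermitian pencil usually come from a
symmetry. A tuple $A=(A_1,\dots,A_m)$ of Hermitian $n\times n$ matrices
is called \emph{irreducible} if it generates $M_n(\CC)$ as a unital
algebra. Only scalars commute with such a tuple. Kippenhahn \cite{Kip}
conjectured that for an irreducible pair $(H,K)$ the polynomial
$\det(zI-xH-yK)$ has no repeated factor.

Shapiro \cite{Sh} confirmed the conjecture for $n\leq 5$. Laffey
\cite{La} then found an irreducible pair of size $8$ for which no
matrix $xH+yK$ has a simple eigenvalue. Further counterexamples are
given in \cite{LSS} and \cite{Law}.

Simple eigenvalues reappear when the scalar coefficients are replaced
by matrices. For a tuple $X=(X_1,\dots,X_m)$ of $d\times d$ matrices,
put
$$
A(X)=\sum_{i=1}^m A_i\otimes X_i ,
$$
and call $d$ the \emph{size} of $X$. Klep and Vol\v{c}i\v{c} \cite{KV}
proved the free, or quantum, Kippenhahn theorem: if $A$ is irreducible
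and $n\geq2$, then $A(X)$ has a simple non-zero eigenvalue for some
Hermitian $X$. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} showed that
$\det(I-A(X))$ is even an irreducible polynomial for all large $d$.
These results leave open how large $d$ has to be, and in particular
whether one size serves for all pairs. The upper bounds known to us
grow at least linearly with $n$.

Let $\kappa(n)$ be the least $d$ with the following property: for every
irreducible Hermitian tuple $A$, of any length and of size between $2$
and $n$, there is a Hermitian $X$ of size $d$ such that $A(X)$ has a
simple non-zero eigenvalue. Padding $X$ with zeros shows that every
larger $d$ has this property as well. Our main result is:

\begin{theorem}\label{main-thm}
\begin{enumerate}
\item For every $\ell\geq 2$ there is an irreducible pair $(H,K)$ of
Hermitian matrices of size $(\ell+1)2^{\ell+1}$ such that every
eigenvalue of $H\otimes X+K\otimes Y$ has even multiplicity whenever
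$X$ and $Y$ are Hermitian of size at most $2\ell-2$.

\item For every $n\geq 2$,
$$
2\log_2 n-2\log_2\log_2 n-5\;\leq\;\kappa(n)\;\leq\;18\,n^{2/3}.
$$
\end{enumerate}
\end{theorem}

Thus $\kappa$ is unbounded, already for pairs, and it is sublinear. We
do not determine its exact order of growth.

For the upper bound, we enlarge $X$ in steps that halve the multiplicity
of an eigenvalue. The cost of a step depends on how fast the entries of
the resolvents $(I-A(Y))^{-1}$ fill out an invariant subspace as the
size of $Y$ grows. We estimate this by applying a theorem of Derksen and
Makam on semi-invariants of generalized Kronecker quivers to the layers
of a filtration. For the lower bound, we encode a large Clifford system
in two matrices, in such a way that coefficients of size $d$ see only
$d$ of its directions at a time.

The paper is organized as follows. Section \ref{recoll-sec} recalls the
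theorem of Derksen and Makam and derives the form that we need. The
growth estimate is proved in Section \ref{span-sec}, and it is applied
to multiple eigenvalues in Section \ref{split-sec}. In Section
\ref{cliff-sec} we construct the pairs $(H,K)$ and complete the proof of
Theorem \ref{main-thm}. The last section treats the largest eigenvalue.
There, a size of order $n^{3/4}$ is sufficient and a size of order
$n^{1/2}$ is necessary.

\section{Recollection from the theory of matrix spaces}
\label{recoll-sec}

All vector spaces are complex and finite dimensional. We write
$f_1,\dots,f_d$ for the standard basis of $\CC^d$. The
\emph{components} of $\sum_a x_a\otimes f_a\in P\otimes\CC^d$ are the
vectors $x_a\in P$. An operator $G$ on $P\otimes \CC^d$ is a $d\times d$
array of \emph{blocks} $G_{ab}\in\End(P)$.

Let $B_0,\dots,B_m:P\to Q$ be linear maps, that is, a representation of
a generalized Kronecker quiver. For a subspace $P'\subseteq P$, set
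$$
B(P')=\sum_i B_i(P'),\qquad \delta(P')=\dim P'-\dim B(P').
$$
We have $B(P'+P'')=B(P')+B(P'')$ and
$B(P'\cap P'')\subseteq B(P')\cap B(P'')$. Hence
\begin{equation}\label{supermod}
\delta(P'+P'')+\delta(P'\cap P'')\geq\delta(P')+\delta(P'').
\end{equation}

Suppose that $\dim P=\dim Q$. By King's criterion \cite{King}, the tuple
$B$ lies outside the null cone of
$\mathrm{SL}(P)\times\mathrm{SL}(Q)$ exactly when $\delta\leq0$ on all
subspaces. The theorem of Derksen and Makam can therefore be stated as
follows.

\begin{theorem}\cite[Theorem 1.8]{DM}\label{DM-thm}
Assume that $\dim P=\dim Q=p\geq1$ and that $\delta(P')\leq0$ for every
subspace $P'\subseteq P$. Then for every $d\geq\max(1,p-1)$ there are
$Y_0,\dots,Y_m\in M_d(\CC)$ such that $\sum_i B_i\otimes Y_i$ is
invertible.
\end{theorem}

We need a consequence in which $P$ and $Q$ may have different
dimensions. For $Y\in M_d(\CC)^m$, put
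$L(Y)=B_0\otimes I-\sum_{i\geq1}B_i\otimes Y_i$.

\begin{proposition}\label{kernel-prop}
Let $d\geq1$ and $0<\dim P\leq d+1$. Assume that, for every non-empty
Zariski open set $\Omega\subseteq M_d(\CC)^m$, the space $P$ is spanned
by the components of the vectors in $\ker L(Y)$, $Y\in\Omega$. Then
$\delta(P)>0$.
\end{proposition}

\begin{proof}
Suppose that $\delta(P)\leq0=\delta(0)$. Then $\delta$ attains its
maximum at some proper subspace $P'$. The $B_i$ induce maps from
$\overline P=P/P'\neq0$ to $\overline Q=Q/B(P')$. By maximality, these
maps satisfy $\delta\leq0$ on all subspaces of $\overline P$. In
particular, $\dim\overline Q\geq\dim\overline P$.

Assume that this inequality is strict. By (\ref{supermod}) there is a
largest subspace $\overline P_0\subseteq \overline P$ with
$\delta(\overline P_0)=0$, and $B(\overline P_0)\neq\overline Q$. Divide
$\overline Q$ by a line not contained in $B(\overline P_0)$. Subspaces
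with $\delta=0$ keep this value, and on the others $\delta$ increases by
at most one. So the condition $\delta\leq0$ is preserved. Repeating this
step, we reach a quotient of $\overline Q$ of dimension
$\dim\overline P\leq d+1$.

Theorem \ref{DM-thm} now shows that $\sum_{i\geq 0} B_i\otimes Y_i$ is
injective on $\overline P\otimes\CC^d$ for some $(Y_0,\dots,Y_m)$. This
is an open condition, so we may take $Y_0$ invertible. After multiplying
by $I\otimes Y_0^{-1}$, we may take $Y_0=I$. Therefore
$\ker L(Y)\subseteq P'\otimes\CC^d$ for all $Y$ in a non-empty Zariski
open set. This contradicts the hypothesis.
\end{proof}

\section{Resolvent spans}\label{span-sec}

In this section, $A_1,\dots,A_m$ are arbitrary operators on a space $N$.
A subspace is \emph{invariant} if every $A_i$ preserves it. Put
$R_0=\CC I$. For $d\geq1$, let $R_d\subseteq\End(N)$ be the span of the
blocks of the resolvents
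$$
G(Y)=(I-A(Y))^{-1},\qquad Y\in M_d(\CC)^m .
$$
The blocks are rational functions of $Y$. We therefore get the same span
if $Y$ runs through any Zariski dense set on which $G$ is defined. The
Hermitian tuples in a small neighborhood of zero form such a set.

\begin{lemma}\label{product-lemma}
The space $R_d$ contains $I$ and lies in the unital algebra generated by
the $A_i$. Moreover, $A_i\in R_1$ and $R_jR_k\subseteq R_{j+k}$. If the
$A_i$ are Hermitian, then $R_d$ is closed under adjoints.
\end{lemma}

\begin{proof}
The first statement holds because $G(0)=I$ and $G(Y)$ is a polynomial in
$A(Y)$. Differentiating at $Y=0$ gives $A_i\in R_1$. If $A$ and $Y$ are
Hermitian, then $G(Y)_{ab}^*=G(Y)_{ba}$, which gives the last statement.

For the product rule we may assume that $j,k\geq1$. Let
$Y_i=\left(\begin{smallmatrix}Y_i'&\xi_i\\0&Y_i''\end{smallmatrix}\right)$,
where $Y'$ has size $j$ and $Y''$ has size $k$. Then
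$$
G(Y)=\begin{pmatrix}G(Y')&G(Y')A(\xi)G(Y'')\\0&G(Y'')\end{pmatrix}.
$$
Hence $R_j\subseteq R_{j+k}$. Taking for $\xi$ a tuple with a single
non-zero entry, we also get $R_jA_iR_k\subseteq R_{j+k}$. Finally, the
identity $G=I+A(Y)G$ shows that $R_k\subseteq\CC I+\sum_iA_iR_k$. The
product rule follows.
\end{proof}

Fix a subspace $U\subseteq N$, and set
$$
U_j=R_jU,\qquad U_j^+=U_j+\sum_iA_iU_j .
$$
By Lemma \ref{product-lemma} we have
$U_j\subseteq U_j^+\subseteq U_{j+1}$. Put
$$
e_j=\dim U_j^+/U_j,\qquad p_j=\dim U_j/U_{j-1},
$$
so that $p_j\geq e_{j-1}$.

\begin{lemma}\label{layer-lemma}
Let $j\geq1$. If $0<p_j\leq j+1$, then $e_{j-1}>e_j$.
\end{lemma}

\begin{proof}
Let $P=U_j/U_{j-1}$ and $Q=U_j^+/U_{j-1}^+$. The operators
$I,A_1,\dots,A_m$ induce maps $B_0,B_1,\dots,B_m:P\to Q$ with $B(P)=Q$.
Thus
$$
\delta(P)=\dim P-\dim Q=e_{j-1}-e_j .
$$

Let $Y$ be a tuple of size $j$ at which $G$ is defined, and let
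$u\in U$. The vector $x=G(Y)(u\otimes f_b)$ lies in $U_j\otimes\CC^j$,
and
$$
(I-A(Y))x=u\otimes f_b\in U_{j-1}^+\otimes\CC^j .
$$
So the image of $x$ in $P\otimes\CC^j$ lies in $\ker L(Y)$. The
components of $x$ are the vectors $G(Y)_{ab}u$. As $u$ and $b$ vary and
$Y$ runs through any Zariski dense set, they span $U_j$. Proposition
\ref{kernel-prop}, with $d=j$, gives $\delta(P)>0$.
\end{proof}

\begin{proposition}\label{growth-prop}
Let $t\geq1$ and $k=t(t+1)/2$. If $\dim U_k\leq t^3/6$, then $U_k$ is
invariant.
\end{proposition}

\begin{proof}
Suppose that $U_k$ is not invariant. An invariant subspace containing
$U$ contains $U_k$. Hence no $U_j$ with $j\leq k$ is invariant, and so
$e_0,\dots,e_k\geq1$.

For $1\leq s\leq t$, consider the $s$ indices $j$ with
$\binom s2<j\leq\binom{s+1}2$. We claim that the corresponding $p_j$ add
up to at least $\binom s2+2$. This is clear if $p_j\geq j+2$ for one of
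them. Otherwise, Lemma \ref{layer-lemma} applies to all of them. Read
from the last index to the first, the numbers $e_{j-1}$ are then at
least $2,3,\dots,s+1$. Since $p_j\geq e_{j-1}$, the sum is at least
$\binom s2+2s$, and the claim follows.

Summing over $s$, we obtain
$$
\dim U_k\geq\binom{t+1}3+2t=\frac{t^3+11t}{6}>\frac{t^3}6 ,
$$
a contradiction.
\end{proof}

\section{Splitting multiple eigenvalues}\label{split-sec}

We begin with the standard second order perturbation of a multiple
eigenvalue. We include the short proof, since the statement about
eigenvectors is needed in Section \ref{top-sec}.

\begin{lemma}\label{perturb-lemma}
Let $M$ and $M'$ be Hermitian matrices. Let $\lambda$ be an eigenvalue
of $M$ of multiplicity $\rho$ which is not an eigenvalue of $M'$, and
let $J$ be an isometry from $\CC^\rho$ onto its eigenspace. For a
rectangular matrix $C$ and real $\varepsilon$, put
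$$
M_\varepsilon=\begin{pmatrix}M&\varepsilon C\\ \varepsilon C^*&M'\end{pmatrix},
\qquad \Sigma=J^*C(\lambda-M')^{-1}C^*J .
$$
\begin{enumerate}
\item The $\rho$ eigenvalues of $M_\varepsilon$ that tend to $\lambda$
are $\lambda+\varepsilon^2\mu+o(\varepsilon^2)$, where $\mu$ runs through
the eigenvalues of $\Sigma$ with their multiplicities.

\item Let $(\psi_\varepsilon,\psi'_\varepsilon)$ be unit eigenvectors for
eigenvalues $\lambda+\varepsilon^2\mu+o(\varepsilon^2)$, along a sequence
of non-zero $\varepsilon\to0$. Along a subsequence we have
$\psi_\varepsilon\to Jx$ and
$\varepsilon^{-1}\psi'_\varepsilon\to(\lambda-M')^{-1}C^*Jx$, where $x$
is a unit vector with $\Sigma x=\mu x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_\varepsilon$ be the compression of $M_\varepsilon$ to the
orthogonal complement of the range of $J$. Then $\lambda-N_0$ is
invertible. Taking a Schur complement, we see that
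$$
\varepsilon^{-2\rho}\det(\lambda+\varepsilon^2\mu-M_\varepsilon)
\longrightarrow\det(\lambda-N_0)\det(\mu-\Sigma)
$$
locally uniformly in $\mu\in\CC$. Hurwitz's theorem gives (1).

For (2), denote the eigenvalue by $z$. The second block row gives
$\psi'_\varepsilon=\varepsilon(z-M')^{-1}C^*\psi_\varepsilon$. Any limit
of the $\psi_\varepsilon$ is therefore a unit eigenvector $Jx$ of $M$.
Applying $J^*$ to the first block row, we get
$(z-\lambda)J^*\psi_\varepsilon=\varepsilon J^*C\psi'_\varepsilon$.
Divide by $\varepsilon^2$ and pass to the limit.
\end{proof}

Now let $A$ be an irreducible Hermitian tuple of size $n$, and let $X$ be
a Hermitian tuple. Let $\lambda\neq0$ be an eigenvalue of $A(X)$ of
multiplicity $\rho$. Write an isometry onto its eigenspace as
$J=\sum_aJ_a\otimes f_a$, with $J_a:\CC^\rho\to\CC^n$. Given a Hermitian
tuple $Y$ and a tuple $\xi$ of rectangular matrices, we form
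\begin{equation}\label{enlarge}
X_\varepsilon=\left(\begin{pmatrix}X_i&\varepsilon\xi_i\\
\varepsilon\xi_i^*&Y_i\end{pmatrix}\right)_{1\leq i\leq m}.
\end{equation}
For $Y$ close to zero, Lemma \ref{perturb-lemma} applies to
$A(X_\varepsilon)$, with
$$
\Sigma(Y,\xi)=\lambda^{-1}J^*A(\xi)\,G(Y/\lambda)\,A(\xi)^*J .
$$

\begin{proposition}\label{split-prop}
Assume that $2\leq\rho\leq n$. Then there are Hermitian tuples $Y$ of size
at most $10(n/\rho)^{2/3}$, arbitrarily close to zero, for which
$\Sigma(Y,\xi)$ is not scalar for some $\xi$.
\end{proposition}

\begin{proof}
Put $x=(6n/\rho)^{1/3}$, $t=\lceil x\rceil$ and $k=t(t+1)/2$. We have
$t(t+1)\leq3x^2$. For $t=2$ this follows from $x^3\geq6$, and for
$t\geq3$ from $t(t+1)\leq3(t-1)^2$. Hence $2k\leq10(n/\rho)^{2/3}$.

Suppose that $\Sigma(Y,\xi)$ is scalar for all $\xi$ and all Hermitian
$Y$ of size $2k$ near zero. By polarization,
$J^*A(\xi)G(Y/\lambda)A(\eta)^*J$ is scalar for all $\xi$ and $\eta$.
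Let the $A_i$ act on $N=\Hom(\CC^\rho,\CC^n)$ by composition, and let
$U\subseteq N$ be the span of the maps $A_iJ_a$. We have $U\neq0$
because $\lambda\neq0$. Taking $\xi$ and $\eta$ with a single non-zero
entry, we find that
$$
F^*TF'\ \text{ is scalar for all } F,F'\in U \text{ and } T\in R_{2k}.
$$
(These are the Knill--Laflamme conditions \cite{KL} of quantum error
correction.)

By Lemma \ref{product-lemma}, $F^*F'$ is then scalar for all
$F,F'\in U_k$. This scalar is an inner product on $U_k$. An orthonormal
basis consists of isometries $\CC^\rho\to\CC^n$ with pairwise orthogonal
ranges, so
$$
\dim U_k\leq n/\rho\leq t^3/6 .
$$
By Proposition \ref{growth-prop}, $U_k$ is invariant. It is thus a
non-zero $M_n(\CC)$-submodule of $N$, and so it contains a map $F$ of rank
one. But then $F^*F$ is not scalar, since $\rho\geq2$.
\end{proof}

\begin{proposition}\label{upper-prop}
Let $A$ be an irreducible Hermitian tuple of size $n\geq2$. Then $A(X)$
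has a simple non-zero eigenvalue for some Hermitian $X$ of size at most
$18n^{2/3}$.
\end{proposition}

\begin{proof}
Some $A_i$ is non-zero. So there is an $X$ of size one for which $A(X)$
has a non-zero eigenvalue, of multiplicity $\rho\leq n$. If $\rho\geq2$,
choose $Y$ and $\xi$ as in Proposition \ref{split-prop}. The Hermitian
matrix $\Sigma(Y,\xi)$ has at least two eigenvalues, and one of them has
multiplicity at most $\rho/2$. By Lemma \ref{perturb-lemma}(1),
$A(X_\varepsilon)$ has a non-zero eigenvalue of multiplicity at most
$\rho/2$ for small $\varepsilon\neq0$.

Repeat this step until the multiplicity is one. The $s$-th step from the
end starts at a multiplicity of at least $2^s$. Hence the final size is
at most
\[
1+10n^{2/3}\sum_{s\geq1}2^{-2s/3}<1+17.1\,n^{2/3}<18n^{2/3}.\qedhere
\]
\end{proof}

\section{Clifford pairs}\label{cliff-sec}

In this section we construct the pairs of Theorem \ref{main-thm}(1). We
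use the fact that the functions of one $d\times d$ matrix span a space
of dimension at most $d$. The same fact underlies the lower bounds for
matrix semi-invariants in \cite{DM2}.

\begin{example}\label{main-ex}
Let $\ell\geq2$, $m=2\ell+1$ and $S=\CC^{2^\ell}$. The spin
representation provides pairwise anticommuting Hermitian involutions
$\gamma_1,\dots,\gamma_m$ which generate $\End(S)$. The Hermitian
matrices $c_j=2I+\gamma_j$ are invertible, and $c_j^2=5I+4\gamma_j$. On
$S^{m+1}$, which has dimension $(\ell+1)2^{\ell+1}$, define
$$
H=\begin{pmatrix}0&&&\\&I&&\\&&\ddots&\\&&&mI\end{pmatrix},\qquad
K=\begin{pmatrix}0&c_1&\cdots&c_m\\c_1&0&&\\ \vdots&&\ddots&\\c_m&&&0\end{pmatrix}.
$$
Here the diagonal blocks of $H$ are $jI$ for $0\leq j\leq m$.

This pair is irreducible. Indeed, the projections onto the $m+1$ summands
are polynomials in $H$. So each block of $K$ belongs separately to the
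algebra generated by $H$ and $K$. The upper left corner of this algebra
contains the $c_j^2$, and therefore it is $\End(S)$. Since the $c_j$ are
invertible, the algebra is all of $\End(S^{m+1})$.
\end{example}

\begin{proposition}\label{even-prop}
Let $X$ and $Y$ be Hermitian matrices of size $d\leq2\ell-2$. Then every
eigenspace of $H\otimes X+K\otimes Y$ has even dimension.
\end{proposition}

\begin{proof}
We may assume that $X$ is diagonal, with real entries $x_1,\dots,x_d$.
Let $z$ be real. Write a vector as $(v_0,\dots,v_m)$ with
$v_j\in S\otimes\CC^d$. For $j\geq1$, let $w_{ja}\in S$ be the components
of $(c_j\otimes I)v_j$. Let $y_a\in S$ be the components of
$(I\otimes Y)v_0$. In the unknowns $v_0$ and $w_{ja}$, the eigenspace for
$z$ is defined by
$$
zv_0=(I\otimes Y)\sum_a\Big(\sum_jw_{ja}\Big)\otimes f_a,\qquad
(z-jx_a)\,w_{ja}=c_j^2\,y_a .
$$

If $z=jx_a$, the second equation says that $y_a=0$, and it imposes no
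condition on $w_{ja}$. If $z\neq jx_a$, we use it to eliminate $w_{ja}$.
We obtain
$$
\sum_jw_{ja}=(\alpha_aI+4\Gamma_a)\,y_a+\sum_{j:\,z=jx_a}w_{ja},
\qquad
\Gamma_a=\sum_{j:\,z\neq jx_a}\frac{\gamma_j}{z-jx_a},
$$
with real numbers $\alpha_a$. The eigenspace is thus isomorphic to the
solution space $E$ of a linear system whose unknowns lie in $S$ and whose
coefficients are linear combinations of $I,\Gamma_1,\dots,\Gamma_d$.
Every operator on $S$ that commutes with the $\Gamma_a$ acts on $E$.

Each $\Gamma_a$ is a real linear combination of the $\gamma_j$. Since
$m-d\geq3$, there are three orthonormal vectors in $\mathbb R^m$ that are
orthogonal to the coefficient vectors of all the $\Gamma_a$. The
corresponding combinations $\beta_1,\beta_2,\beta_3$ of the $\gamma_j$
are involutions. They anticommute with one another and with every
$\Gamma_a$. Hence $\beta_1\beta_2$ and $\beta_2\beta_3$ commute with the
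$\Gamma_a$, and they induce anticommuting automorphisms of $E$. Taking
determinants, we get $(-1)^{\dim E}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Part (1) follows from Example \ref{main-ex} and Proposition
\ref{even-prop}. The upper bound in (2) is Proposition \ref{upper-prop}.

For the lower bound, put $q=\lfloor\log_2n-\log_2\log_2n\rfloor$, so that
$q2^q\leq n$. If $q\geq3$, part (1) with $\ell=q-1$ gives
$\kappa(n)\geq2q-3$. For $q\leq2$ this inequality is trivial. Finally,
$2q-3\geq2\log_2n-2\log_2\log_2n-5$.
\end{proof}

\begin{remark}
The exponent $2/3$ comes only from Proposition \ref{growth-prop}. A
linear functional that vanishes on $R_d$, but not on the algebra generated
by $A$, gives a polynomial identity of $d\times d$ matrices with a
branching program of size polynomial in $n$. Bogdanov and Wee \cite{BW}
conjectured that such programs have size exponential in $d$. If so, each
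halving step would cost $O(\log n)$, and our argument would give
$\kappa(n)=O(\log^2n)$. We make no use of this conjecture.
\end{remark}

\section{The largest eigenvalue}\label{top-sec}

In this section we ask that the simple eigenvalue be the largest one. The
proof of Proposition \ref{upper-prop} does not give this, since the
smaller part of a split eigenspace need not lie on top. In fact, a
polynomial size is now necessary.

\begin{example}\label{top-ex}
Let $a\geq2$. Equip $M_a(\CC)$ with the trace inner product, and let
$\pi$ be the orthogonal projection onto the space $\mathfrak{sl}_a$ of
traceless matrices. It has dimension $n=a^2-1$. For $h\in M_a(\CC)$,
define $A_h\in\End(\mathfrak{sl}_a)$ by $A_h(T)=\pi(hT)$. Then
$$
(A_{hh'}-A_hA_{h'})(T)=\tfrac1a\tr(h'T)\,\pi(h),
$$
and these operators span $\End(\mathfrak{sl}_a)$. So a Hermitian basis
$h=(h_1,\dots,h_m)$ of $M_a(\CC)$ gives an irreducible Hermitian tuple
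$A=(A_{h_i})$.

For Hermitian $X$ of size $d$, the matrix $A(X)$ is the compression of a
direct sum of $a$ copies of $h(X)$ to a subspace of codimension $d$. If
$d<a$, it follows that $A(X)$ and $h(X)$ have the same largest eigenvalue,
and that its multiplicity in $A(X)$ is at least $a-d$. So this eigenvalue
can be simple only if $d\geq\sqrt{n+1}-1$.
\end{example}

For the upper bound, we first enlarge $X$ one dimension at a time. This
step is a finite dimensional form of the dilation of pure matrix states
used by Davidson and Kennedy \cite{DK}.

\begin{proposition}\label{top-prop}
Let $A$ be an irreducible Hermitian tuple of size $n$. Let $X$ be a
Hermitian tuple of size $d$ such that $A(X)$ has a positive eigenvalue.
Then there are Hermitian tuples $X'$ of size at most $d+31n^{3/4}$,
arbitrarily close to $X\oplus0$, for which the largest eigenvalue of
$A(X')$ is simple.
\end{proposition}

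\begin{proof}
All the changes made below are arbitrarily small, so the largest
eigenvalue $\lambda$ stays positive. Denote its multiplicity by
$\rho(X)$. The \emph{rank} of a vector in $\CC^n\otimes\CC^d$ is the
dimension of the span of its components. Let $s(X)$ be the least rank of
an eigenvector for $\lambda$. By compactness, a small change of $X$ can
neither increase $\rho$ nor decrease $s$. In particular, we can always
arrange that $\rho$ is constant near $X$. We then call $X$
\emph{regular}.

Let $X$ be regular, and define $J$ as in Section \ref{split-sec}. For
every Hermitian $Z$ the matrix $J^*A(Z)J$ is scalar, since otherwise
$\lambda$ would split to first order along $X+\varepsilon Z$. Hence all
$J_a^*A_iJ_b$ are scalar. As
$\lambda J_b=\sum_{i,c}(X_i)_{bc}A_iJ_c$, all $J_a^*J_b$ are scalar too.
So the span $\mathcal J$ of the $J_a$ has a basis $T_1,\dots,T_r$ of
isometries with pairwise orthogonal ranges. Every eigenvector for
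$\lambda$ therefore has rank $r$, and
\begin{equation}\label{rank-bound}
\rho(X)\,s(X)=\rho(X)\,r\leq n .
\end{equation}

Suppose moreover that $\rho(X)\geq2$. Then $\mathcal J$ contains no map
of rank one, so it is not invariant. Choose
$F=A_iJ_a\notin\mathcal J$. Since the $T_b^*F$ are scalar, we can write
$F=F_0+F_1$, where $F_0\in\mathcal J$ and where $F_1\neq0$ has range
orthogonal to the ranges of the $T_b$. Form (\ref{enlarge}) with $Y=0$ of
size one and with $A(\xi)^*J=F$. Then
$$
\lambda\Sigma=F_0^*F_0+F_1^*F_1 ,
$$
and the first term is scalar. An eigenvector $x$ for the largest
eigenvalue of $\Sigma$ thus has $F_1x\neq0$. It follows that the vectors
$J_bx$ together with $Fx$ span a space of dimension $r+1$. Rescaling one
component of a vector does not change its rank. So Lemma
\ref{perturb-lemma}(2) gives $s(X_\varepsilon)\geq r+1$ for small
$\varepsilon\neq0$.

By (\ref{rank-bound}), after at most $\lceil n^{3/4}\rceil-1$ such steps
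we reach a regular tuple with $\rho\leq n^{1/4}$. From there, each use of
Proposition \ref{split-prop} and Lemma \ref{perturb-lemma}(1) lowers
$\rho$ by at least one. The total size added in this second stage is at
most
\[
\sum_{2\leq\rho\leq n^{1/4}}10(n/\rho)^{2/3}
\leq30\,n^{2/3}n^{1/12}=30\,n^{3/4}.\qedhere
\]
\end{proof}

We close with an application. An irreducible tuple $A$ is determined up to
unitary equivalence by the Hermitian solutions of $A(X)\leq I$ of all
sizes. This is the Linear Gleichstellensatz \cite{HKM,Za}, which goes back
to Arveson \cite{Ar}. A sublinear size is enough.

\begin{corollary}
Let $A$ and $A'$ be irreducible Hermitian $m$-tuples of sizes $n$ and $n'$,
with $2\leq n'\leq n$, and let $d\geq73n^{3/4}$. Assume that $A(X)\leq I$
and $A'(X)\leq I$ have the same Hermitian solutions of size $d$. Then
$n=n'$, and $A$ and $A'$ are unitarily equivalent.
\end{corollary}

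\begin{proof}
By padding and scaling, for $X$ of size at most $d$ the largest
eigenvalues of $A(X)$ and $A'(X)$ agree as soon as one of them is positive.
Start with a tuple of size one for which they are positive. Apply
Proposition \ref{top-prop} to $A$ and then to $A'$. We obtain $X$ of size
at most $1+62n^{3/4}$ for which the common largest eigenvalue is positive
and simple for both tuples. Let $J$ and $J'$ be unit eigenvectors.

Put $t=\lceil(6n)^{1/3}\rceil$ and $k=t(t+1)/2$. As in the proof of
Proposition \ref{split-prop}, we have $2k\leq10n^{2/3}$. So the tuples
(\ref{enlarge}) with $Y$ of size $2k$ have size at most $d$. By Lemma
\ref{perturb-lemma}(1), the numbers $\Sigma(Y,\xi)$ for $A$ and for $A'$
agree whenever $Y$ is close to zero.

Let $A\oplus A'$ act on $\CC^n\oplus\CC^{n'}$, and let $U\neq0$ be the
span of the vectors $(A_iJ_a,A_i'J_a')$. By polarization and Lemma
\ref{product-lemma}, we have $\|x\|=\|x'\|$ for all $(x,x')\in U_k$. Thus
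$U_k$ projects injectively to both summands, and
$\dim U_k\leq n\leq t^3/6$. By Proposition \ref{growth-prop}, $U_k$ is
invariant. Both projections are then onto, by irreducibility. Hence $U_k$
is the graph of a unitary map that intertwines $A$ and $A'$.
\end{proof}

The tuples $A$ and $h$ of Example \ref{top-ex} show that the conclusion can
fail for every $d<\sqrt{n+1}$.

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta
Math. \textbf{128} (1972), 271--308.

\bibitem{BW} A. Bogdanov and H. Wee, \emph{More on noncommutative
polynomial identity testing}, Proc. 20th IEEE Conference on Computational
Complexity (2005), 92--99.

\bibitem{DK} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of
an operator system}, Duke Math. J. \textbf{164} (2015), 2989--3004.

\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for
matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

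\bibitem{DM2} H. Derksen and V. Makam, \emph{On non-commutative rank and
tensor rank}, Linear Multilinear Algebra \textbf{66} (2018), 1069--1084.

\bibitem{HKM} J. W. Helton, I. Klep and S. McCullough, \emph{The matricial
relaxation of a linear matrix inequality}, Math. Program. \textbf{138}
(2013), 401--445.

\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v{c}i\v{c}, \emph{Geometry
of free loci and factorization of noncommutative polynomials}, Adv. Math.
\textbf{331} (2018), 589--626.

\bibitem{King} A. D. King, \emph{Moduli of representations of
finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45}
(1994), 515--530.

\bibitem{Kip} R. Kippenhahn, \emph{\"Uber den Wertevorrat einer Matrix},
Math. Nachr. \textbf{6} (1951), 193--228.

\bibitem{KV} I. Klep and J. Vol\v{c}i\v{c}, \emph{Free loci of matrix
pencils and domains of noncommutative rational functions}, Comment. Math.
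Helv. \textbf{92} (2017), 105--130.

\bibitem{KL} E. Knill and R. Laflamme, \emph{Theory of quantum
error-correcting codes}, Phys. Rev. A \textbf{55} (1997), 900--911.

\bibitem{La} T. J. Laffey, \emph{A counterexample to Kippenhahn's
conjecture on Hermitian pencils}, Linear Algebra Appl. \textbf{51} (1983),
179--182.

\bibitem{Law} B. Lawrence, \emph{Burnside graphs, algebras generated by
sets of matrices, and the Kippenhahn conjecture}, Linear Multilinear
Algebra \textbf{67} (2019), 51--69.

\bibitem{LSS} C.-K. Li, I. Spitkovsky and S. Shukla, \emph{Equality of
higher numerical ranges of matrices and a conjecture of Kippenhahn on
Hermitian pencils}, Linear Algebra Appl. \textbf{270} (1998), 323--349.

\bibitem{Sh} H. Shapiro, \emph{A conjecture of Kippenhahn about the
characteristic polynomial of a pencil generated by two Hermitian matrices.
II}, Linear Algebra Appl. \textbf{45} (1982), 97--108.

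\bibitem{Za} A. Zalar, \emph{Operator Positivstellens\"atze for
noncommutative polynomials positive on matrix convex sets}, J. Math. Anal.
Appl. \textbf{445} (2017), 32--80.

\end{thebibliography}
\end{document}
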